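\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\BA}{\mathcal{B}_A}
\newcommand{\Bone}{\mathcal{B}_1}
\newcommand{\Sr}{\mathcal{S}_r}
\newcommand{\NN}{\mathcal{N}}

\title[A short proof for multiplicative exponential sums]
{A short proof of the folklore bound for multiplicative exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a recent theorem of Robles: a multiplicative
function $f$ with $|f|\le A$ satisfies
\[
 \sum_{n\le N}f(n)\e(n\alpha)
 \ll A\bigg(\frac N{\log N}+\frac N{\sqrt q}+\sqrt{Nq}\bigg)
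\]
whenever $(a,q)=1$ and $|\alpha-a/q|\le q^{-2}$. The main step uses
Plancherel's theorem to compare the exponential sum, in mean square,
with a sum over an arithmetic progression, for which the trivial bound
is enough. The proof needs no form of Hal\'asz's theorem, no maximal
inequality and no earlier estimate for these sums. Its deepest inputs
are two textbook sieve bounds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Previous results in the literature}

For real $N\ge3$ and $\alpha$, let
\[
 S_f(N,\alpha)=\sum_{n\le N}f(n)\e(n\alpha),\qquad
 \e(t)=\exp(2\pi it),\qquad L=\log N.
\]
Given $A\ge1$, we denote by $\BA$ the set of multiplicative functions
$f$, not necessarily completely multiplicative, such that $|f(n)|\le A$
for all $n$.

Daboussi \cite{D} showed that $S_f(N,\alpha)=o(N)$ for $f\in\Bone$ and
irrational $\alpha$. The basic quantitative result is that of
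Montgomery and Vaughan \cite[Corollary~1]{MV}. For a class of functions
containing $\BA$, it states that
\begin{equation}\label{eq:MV}
 S_f(N,\alpha)\ll_A\frac NL+\frac N{\sqrt R}(\log R)^{3/2}
\end{equation}
when $\alpha$ is within $q^{-2}$ of a reduced fraction $a/q$ and
$2\le R\le q\le N/R$. The factor $(\log R)^{3/2}$ was lowered by
Bachman \cite{Bachman} for $f\in\Bone$, and then to
$\sqrt{\log\log(3R)}$ by Robles \cite{R1}. This last factor reflects
the ratio between a modulus and its totient. The folklore conjecture,
recorded by de la Bret\`eche and Granville \cite[(1.2)]{dBG} and by
Granville and Lamzouri \cite[(1.2)]{GL}, predicted the bound
$N/L+N/\sqrt q$ for $f\in\Bone$ and $q\le N/L^{2+\varepsilon}$.

Two proofs of the conjecture appeared in 2026. Robles \cite{R2} proved
Theorem~\ref{thm:global} below. His argument uses \eqref{eq:MV}, the
estimates of \cite{R1}, the Carleson-Hunt inequality, and two results
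of Granville, Harper and Soundararajan \cite{GHS}, namely the
pretentious large sieve and Hal\'asz's theorem in short intervals.
Independently, Gou \cite{G2} treated the smaller range
$|\alpha-a/q|\le1/(qN)$, $q\le N/(L^2(\log L)^3)$, where he also found
the best constant in front of $N/\sqrt q$. He uses the estimates of
\cite{MV}, Ramar\'e's identity, Shiu's theorem and again the
pretentious large sieve. For the sum with weights $1/n$, Gou \cite{G1}
gave a separate argument based on extracting two prime factors from $n$.

\subsection{Results}

Our purpose is to prove the following theorem
\cite[Theorem~1.1]{R2} without any of these tools.

\begin{theorem}[Robles]\label{thm:global}
Let $f\in\BA$, and let $a/q$ be a reduced fraction with $1\le q\le N$
and $|\alpha-a/q|\le q^{-2}$. Then
\begin{equation}\label{eq:three-term}
 |S_f(N,\alpha)|\ll A\bigg(\frac NL+\frac N{\sqrt q}+\sqrt{Nq}\bigg).
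\end{equation}
In particular, the sum is $\ll A(N/L+N/\sqrt R)$ when
$2\le R\le q\le N/R$, and it is $\ll A(N/L+N/\sqrt q)$ when
$q\le N/L^2$. All three constants are absolute.
\end{theorem}

It is convenient to prove it in a form that refers to no particular
fraction. With $\|t\|$ the distance from $t$ to the nearest integer,
put
\begin{equation}\label{eq:D}
 D(N,\alpha)=\min\{r+N\|r\alpha\|:r=1,2,\ldots\}.
\end{equation}

\begin{theorem}\label{thm:aux}
For every $f\in\BA$ and every real $\alpha$,
\[
 |S_f(N,\alpha)|\ll A\bigg(\frac NL+\frac N{\sqrt{D(N,\alpha)}}\bigg).
\]
\end{theorem}

This form also yields at once the refined bound of
\cite[Theorem~1.3]{R2}, which contains \cite[Theorem~1.2]{R2}.

\begin{corollary}\label{cor:refined}
Let $f\in\BA$, let $a/q$ be a reduced fraction with $q\ge1$, let
$\beta\in\R$, and put $E=q(1+N|\beta|)$. Then
\[
 |S_f(N,a/q+\beta)|\ll A\bigg(\frac NL+\frac N{\sqrt E}+\sqrt{NE}\bigg).
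\]
\end{corollary}

None of these bounds is new. Our contribution is the proof, and in
particular the mean-square estimate of Proposition~\ref{prop:mean}.

\subsection{Outline of the proofs}

Let $f\in\Bone$ and $D=D(N,\alpha)$. As in \cite{MV,R1,R2}, we express
$L\,S_f(N,\alpha)$, up to $O(N)$, as the sum over dyadic $P<N$ of
\begin{equation}\label{eq:TP}
 T(P)=\sum_{P<p\le2P}f(p)S_f(N/p,p\alpha)\log p.
\end{equation}
We prove two estimates for these blocks:
\begin{alignat}{2}
 T(P)&\ll N\Big(\frac1D+\frac1P+\frac PN\Big)^{1/4}
 &\qquad&(1\le P<N),\label{eq:crude}\\
 T(P)&\ll\frac N{\sqrt D}&&(D^4\le P\le N/D^4).\label{eq:sharp}
\end{alignat}
The second misses only $O(\log(2D))$ blocks, and by the first these
have total $O(N)$. This gives Theorem~\ref{thm:aux}, with no division
into major and minor arcs.

The bound \eqref{eq:crude} comes from the method of \cite{MV}, that is,
the Cauchy-Schwarz inequality and a sieve bound for prime pairs. Any
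positive exponent would serve in place of $1/4$, so a crude version of
that method is sufficient.

For \eqref{eq:sharp}, let $r$ attain the minimum in \eqref{eq:D}.
Following \cite{R1}, we use the Brun-Titchmarsh inequality to replace
the primes by an average over the reduced residues modulo $r$ and over
a continuous variable. In \cite{R1,R2} the inner sum is first replaced
by its maximum over all lengths. We keep the length $x=N/p$ as the
continuous variable. The resulting mean square is then taken over the
group $(\mathbb Z/r\mathbb Z)^\times\times\R_{>0}$, where Plancherel's
theorem is available. Write $n=dm$, with $d$ composed of primes dividing
$r$ and $(m,r)=1$. The Fourier transform is the product of an
oscillatory integral, a sum of Gauss sums over $d$, and a character sum
over $m$. We bound the first two factors pointwise and transform the
third back. This leaves a weighted sum of $f(m)$ over one residue
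class, in which no cancellation is needed.

The factorization $n=dm$ and the Gauss sums occur in each of
\cite{G1,G2,R2}. The closest precedent is \cite{G1}, where the sum over
$d$ is bounded uniformly in the character and two prime variables are
estimated in mean square. Here the whole cofactor $m$ takes the place
of the second prime, and the Mellin transform accounts for both the
cutoff and the distance from $\alpha$ to the fraction. The general plan
of bounding one factor pointwise and two in mean square is familiar
from proofs of Hal\'asz's theorem; see \cite{GHS}.

\subsection{Notation}

From now on all implied constants are absolute. Primes are denoted by
$p$ and $p'$, and the dyadic numbers are $1,2,4,\ldots$. We write
$\sum^*_{b\bmod r}$ for a sum over reduced residues, and $\Sr$ for the
set of positive integers all of whose prime factors divide $r$.

\subsection{Organization of the paper}

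After the preparations of Section~\ref{sec:lemmas}, the mean-square
estimate is proved in Section~\ref{sec:mean}. The two block estimates
and the theorems follow in Section~\ref{sec:proofs}, and
Section~\ref{sec:conclusion} comments on the scope of the method.

\section{Technical lemmas}\label{sec:lemmas}

For a Dirichlet character $\chi$ modulo $r$, put
$\tau(\chi,n)=\sum_{b\bmod r}\chi(b)\e(bn/r)$. A change of variable
shows that
\begin{equation}\label{eq:twist}
 \tau(\chi,mn)=\overline{\chi(m)}\,\tau(\chi,n)\qquad\text{if }(m,r)=1.
\end{equation}

\subsection{Imported estimates}

Besides the theorems of Plancherel and of Dirichlet (on rational
approximation) and Chebyshev's bound $\sum_{p\le x}\log p\ll x$, we use
only the following standard facts.

\begin{proposition}\label{prop:inputs}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] If $(b,r)=1$ and $y\ge2r$, an interval of length
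$y$ contains $\ll y/(\varphi(r)\log(y/r))$ primes $p\equiv b\pmod r$.
\item[\textup{(ii)}] For $x\ge2$ and integers $h\ge1$,
\[
 \#\{p\le x:p+h\text{ is prime}\}\ll\frac h{\varphi(h)}\frac x{(\log x)^2},
 \qquad\sum_{n\le x}\Big(\frac n{\varphi(n)}\Big)^2\ll x.
\]
\item[\textup{(iii)}] If $\chi$ is primitive modulo $r$, then
$|\tau(\chi,n)|=|\chi(n)|\sqrt r$ for all $n$.
\item[\textup{(iv)}] If $\psi$ is real and differentiable on a bounded
interval $J$, with $\psi'$ monotone and $|\psi'|\ge\mu>0$, then
$\int_Je^{i\psi(u)}\,du\ll1/\mu$.
\end{enumerate}
\end{proposition}

Part (i) is the Brun-Titchmarsh inequality \cite[Theorem~2]{MV3}. For
(ii) see \cite[Corollary~3.14 and Section~2.3]{MV2}, for (iii) see
\cite[Theorem~9.7]{MV2}, and for (iv) see \cite[Lemma~4.2]{T}.

\subsection{Two reductions}

We first dispose of the parameter $A$. The idea is that of
\cite[Lemma~2.3]{R2}, carried out one prime at a time.

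\begin{lemma}\label{lem:A}
Given $f\in\BA$, $N$ and $\alpha$, there is $g\in\Bone$ such that
$|S_f(N,\alpha)|\le A|S_g(N,\alpha)|$.
\end{lemma}

\begin{proof}
Setting $f(p^k)=0$ for $p^k>N$ preserves both the sum and the bound
$|f|\le A$. Let $m_p=\max_{k\ge0}|f(p^k)|\ge1$. The product
$\prod_{p\le N}m_p$ is a value of $|f|$, so it is at most $A$.

Fix $p$ and write $S_f(N,\alpha)=X+Y$, where $Y$ collects the terms
with $p\mid n$. For a suitable $z$ of modulus $1$,
\[
 |X+zY/m_p|=|X|+|Y|/m_p\ge|X+Y|/m_p.
\]
Thus multiplying all the values $f(p^k)$, $k\ge1$, by $z/m_p$ brings
them into the unit disc and divides the modulus of the sum by at most
$m_p$. We obtain $g$ by doing this for each $p\le N$ in turn.
\end{proof}

The second reduction is due to Montgomery and Vaughan
\cite[Section~2]{MV}.

\begin{lemma}\label{lem:log}
For $f\in\Bone$, with $T(P)$ as in \eqref{eq:TP},
\[
 L\,S_f(N,\alpha)=\sum_{\substack{P<N\\P\textup{ dyadic}}}T(P)+O(N).
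\]
\end{lemma}

\begin{proof}
From $\sum_{n\le N}\log(N/n)\le N$ and $\log n=\sum_{k\mid n}\Lambda(k)$
we get
\[
 L\,S_f(N,\alpha)=\sum_{km\le N}\Lambda(k)f(km)\e(km\alpha)+O(N).
\]
Discard the $k$ that are not prime. For $k=p$, replace $f(pm)$ by
$f(p)f(m)$, which affects only the terms with $p\mid m$. Each step
costs $\ll N\sum_pp^{-2}\log p\ll N$.
\end{proof}

\subsection{Gauss sums and an oscillatory integral}

The next two lemmas supply the two pointwise bounds mentioned in the
outline. With the exponent $1$ in place of $3/4$, the first is in
\cite[Lemma~4.2]{G1}; compare also \cite[Lemma~2.4]{R2}.

\begin{lemma}\label{lem:Gauss}
Every character $\chi$ modulo $r$ satisfies
$\sum_{d\in\Sr}|\tau(\chi,d)|\,d^{-3/4}\ll\sqrt r$.
\end{lemma}

\begin{proof}
Denote the sum by $\gamma(\chi)\sqrt r$. If $\chi=\chi_1\chi_2$ with
coprime moduli $r_1,r_2$, and $d_j\in\mathcal S_{r_j}$, then the Chinese
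remainder theorem and \eqref{eq:twist} give
$|\tau(\chi,d_1d_2)|=|\tau(\chi_1,d_1)\tau(\chi_2,d_2)|$. Hence
$\gamma(\chi)=\gamma(\chi_1)\gamma(\chi_2)$. It is therefore enough to
show that $\gamma(\chi)\le\max\{1,3p^{-1/4}\}$ when $r=p^k$, since this
bound equals $1$ for $p>81$.

If $\chi$ is primitive, then $\gamma(\chi)=1$ by
Proposition~\ref{prop:inputs}(iii). If $\chi$ is imprimitive and $k=1$,
then $\chi$ is principal, $\tau(\chi,1)=-1$ and $\tau(\chi,p^j)=p-1$
for $j\ge1$, so
\[
 \gamma(\chi)=p^{-1/2}\Big(1+\frac{p-1}{p^{3/4}-1}\Big)\le3p^{-1/4}.
\]
If $\chi$ is imprimitive and $k\ge2$, it coincides with a character
$\chi'$ modulo $p^{k-1}$. Grouping $b$ by its class modulo $p^{k-1}$
gives $\tau(\chi,1)=0$ and $\tau(\chi,pn)=p\,\tau(\chi',n)$. Thus
$\gamma(\chi)=p^{-1/4}\gamma(\chi')$, and we conclude by induction on
$k$.
\end{proof}

The second is a routine stationary phase bound. The same square-root
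decay appears in the main terms of \cite{dBG}.

\begin{lemma}\label{lem:W}
Let $\lambda,t\in\R$, $B=1+|\lambda|$ and $s=3/4+it$. Then
\[
 W(s):=\int_0^1\e(\lambda u)u^{s-1}\,du\ll\frac{\sqrt B}{|s+B|}.
\]
\end{lemma}

\begin{proof}
Put $\psi(u)=2\pi\lambda u+t\log u$ and $I(v)=\int_0^ve^{i\psi(u)}\,du$.
Integration by parts gives $W(s)=I(1)+\frac14\int_0^1I(v)v^{-5/4}\,dv$,
so it suffices to prove that
\begin{equation}\label{eq:I}
 I(v)\ll\frac{\sqrt{vB}}{B+|t|}\qquad(0<v\le1).
\end{equation}
The derivative $\psi'(u)=2\pi\lambda+t/u$ is monotone. If
$|t|\ge4\pi B$, then $|\psi'|\ge|t|/(2v)$ on $(0,v]$, and
Proposition~\ref{prop:inputs}(iv) gives $I(v)\ll v/|t|$, which implies
\eqref{eq:I}.

If $|t|<4\pi B$, we need $I(v)\ll\sqrt{v/B}$. For $|\lambda|\le1$ this
follows from $|I(v)|\le v$. For $|\lambda|>1$, put
$\delta=\sqrt{v/|\lambda|}$ and $u_0=-t/(2\pi\lambda)$. The points
within $\delta$ of $u_0$ contribute at most $2\delta$. The rest of
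$(0,v]$ consists of at most two intervals, on which
$|\psi'(u)|=2\pi|\lambda||u-u_0|/u\ge2\pi/\delta$. By
Proposition~\ref{prop:inputs}(iv) again, $I(v)\ll\delta\ll\sqrt{v/B}$.
\end{proof}

\section{A mean-square estimate}\label{sec:mean}

In this section $f\in\Bone$, $r$ is any positive integer and $\lambda$
is any real number. We set $B=1+|\lambda|$, $D=rB$ and
\begin{equation}\label{eq:F}
 F(b,x)=\sum_{n\le x}f(n)\e\Big(\frac{bn}r+\frac{\lambda n}x\Big)
 \qquad(x>0).
\end{equation}

\begin{proposition}\label{prop:mean}
If $U\ge D^4$, then
\begin{equation}\label{eq:mean}
 \frac1{\varphi(r)}\sum_{b\bmod r}^*\int_0^U|F(b,x)|^2\,dx\ll\frac{U^3}D.
\end{equation}
\end{proposition}

\begin{proof}
For a measurable function $\Psi(b,x)$ that grows no faster than a power
of $\log(2x)$ on $x\ge1$, define
\begin{align*}
 \NN(\Psi)&=\frac1{\varphi(r)}\sum_{b\bmod r}^*
 \int_1^\infty|\Psi(b,x)|^2x^{-5/2}\,dx,\\
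 \widehat\Psi(\chi,s)&=\frac1{\varphi(r)}\sum_{b\bmod r}^*\chi(b)
 \int_1^\infty\Psi(b,x)x^{-s-1}\,dx.
\end{align*}
The orthogonality of characters and Plancherel's theorem in the
variable $\log x$ give
\begin{equation}\label{eq:Plancherel}
 \NN(\Psi)=\frac1{2\pi}\sum_{\chi\bmod r}\int_\R
 |\widehat\Psi(\chi,\tfrac34+it)|^2\,dt.
\end{equation}

Each $n$ is uniquely a product $dm$ with $d\in\Sr$ and $(m,r)=1$, and
then $f(n)=f(d)f(m)$. Let $F_U$ be the sum \eqref{eq:F} restricted to
the $n$ with $m\le U$, so that $F_U(b,x)=F(b,x)$ for $x\le U$. We
compare $F_U$ with
\[
 H(b,x)=\sum_{\substack{m\le\min\{x,U\}\\m\equiv b\bmod r}}
 f(m)\Big(\frac mx\Big)^B.
\]
Both functions satisfy the growth condition, since for fixed $r$ the
number of $d\in\Sr$ up to $x$ grows like a power of $\log x$. For
$\Re s=3/4$, the substitution $u=n/x$ gives
\[
 \int_n^\infty\e\Big(\frac{\lambda n}x\Big)x^{-s-1}\,dx=\frac{W(s)}{n^s},
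 \qquad
 \int_n^\infty\Big(\frac nx\Big)^Bx^{-s-1}\,dx=\frac1{(s+B)n^s}.
\]
We may integrate term by term, because $\sum_{d\in\Sr}d^{-3/4}$
converges. Using \eqref{eq:twist}, we find that
\begin{align*}
 \widehat{F_U}(\chi,s)&=W(s)\sum_{d\in\Sr}\frac{f(d)\tau(\chi,d)}{d^s}
 \cdot\frac1{\varphi(r)}\sum_{m\le U}\frac{f(m)\overline{\chi(m)}}{m^s},\\
 \widehat H(\overline\chi,s)&=\frac1{s+B}
 \cdot\frac1{\varphi(r)}\sum_{m\le U}\frac{f(m)\overline{\chi(m)}}{m^s}.
\end{align*}
The sum over $m$ is the same in both lines. By Lemmas~\ref{lem:Gauss}
and~\ref{lem:W}, therefore,
$|\widehat{F_U}(\chi,s)|\ll\sqrt{rB}\,|\widehat H(\overline\chi,s)|$,
and \eqref{eq:Plancherel} yields
\begin{equation}\label{eq:comparison}
 \NN(F_U)\ll D\,\NN(H).
\end{equation}

It remains to bound $H$ trivially. Let $y=\min\{x,U\}$. In the sum
below, each term except the last is at most the mean of $(v/y)^B$ over
$m\le v\le m+r$, so
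\[
 |H(b,x)|\le\sum_{\substack{m\le y\\m\equiv b\bmod r}}\Big(\frac my\Big)^B
 \le1+\frac1r\int_0^y\Big(\frac vy\Big)^B\,dv\le1+\frac yD.
\]
Since $U\ge D^4$, it follows that
\[
 \NN(H)\ll\int_1^\infty\Big(1+\frac{\min\{x,U\}^2}{D^2}\Big)x^{-5/2}\,dx
 \ll1+\frac{U^{1/2}}{D^2}\ll\frac{U^{1/2}}{D^2}.
\]
As $F(b,x)=0$ for $x<1$, the left side of \eqref{eq:mean} is at most
$U^{5/2}\NN(F_U)$. By \eqref{eq:comparison} this is $\ll U^3/D$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Let $D=D(N,\alpha)$. Taking $r=1$ in \eqref{eq:D} shows that
$1\le D\le N$. Let $r$ attain the minimum, and let $a_1$ be an integer
nearest to $r\alpha$. Then
\begin{equation}\label{eq:best}
 \alpha=\frac{a_1}r+\frac\lambda N,\qquad(a_1,r)=1,\qquad
 D=r(1+|\lambda|)
\end{equation}
for some real $\lambda$; indeed, cancelling a common factor of $a_1$
and $r$ would give a smaller value in \eqref{eq:D}. With these $r$ and
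$\lambda$, the number $D$ is the same as in Section~\ref{sec:mean}.

We also note that if $\alpha$ is within $q^{-2}$ of a reduced fraction
with denominator $q$, then for integers $h$,
\begin{equation}\label{eq:spacing}
 \|h\alpha\|\ge\frac1q-\frac{|h|}{q^2}\ge\frac1{2q}
 \qquad(0<|h|\le q/2).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:aux}}

In the next two lemmas $f\in\Bone$, $1\le P<N$ and $U=N/P$.

\begin{lemma}\label{lem:crude}
We have $T(P)\ll N(1/D+1/P+P/N)^{1/4}$.
\end{lemma}

\begin{proof}
Dirichlet's theorem provides a reduced fraction $c/q$ with $q\le2N/D$
and $|q\alpha-c|\le D/(2N)\le1/q$. Thus \eqref{eq:spacing} holds. By
\eqref{eq:D} we have $D\le q+D/2$, and so
\begin{equation}\label{eq:q-range}
 D/2\le q\le2N/D.
\end{equation}

Let $\rho(h)$ be the sum of $\log p\log p'$ over the primes
$p,p'\in(P,2P]$ with $p-p'=h$. Then $\rho(0)\ll P\log(2P)$, and
Proposition~\ref{prop:inputs}(ii) gives first
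$\rho(\pm h)\ll Ph/\varphi(h)$ for $h\ge1$ and then
$\sum_{|h|<P}\rho(h)^2\ll P^3$. By the Cauchy-Schwarz inequality,
\[
 |T(P)|^2\le U\sum_{n\le U}
 \bigg|\sum_{\substack{P<p\le2P\\p\le N/n}}f(p)\e(np\alpha)\log p\bigg|^2
 \le U\sum_{|h|<P}\rho(h)\min\{U,\|h\alpha\|^{-1}\}.
\]
For the second inequality, expand the square and note that the sum over
$n$ attached to $p,p'$ is the geometric sum of $\e(n(p-p')\alpha)$ over
$n\le N/\max\{p,p'\}$. A further application of the Cauchy-Schwarz
inequality gives
\[
 |T(P)|^4\ll U^2P^3\sum_{|h|<P}\min\{U,\|h\alpha\|^{-1}\}^2.
\]
Cover $(-P,P)$ by $O(1+P/q)$ intervals of length $q/2$. For $h$ in one
of them, the points $h\alpha$ are at least $1/(2q)$ apart modulo $1$,
by \eqref{eq:spacing}. Such an interval therefore contributes
$\ll U^2+\sum_{j\ge1}\min\{U,2q/j\}^2\ll U^2+Uq$ to the last sum. Hence
\[
 |T(P)|^4\ll U^2P^3\Big(1+\frac Pq\Big)(U^2+Uq)
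 =N^4\Big(\frac1q+\frac qN+\frac1P+\frac PN\Big),
\]
and \eqref{eq:q-range} completes the proof.
\end{proof}

\begin{lemma}\label{lem:sharp}
If $D^4\le P\le N/D^4$, then $T(P)\ll N/\sqrt D$.
\end{lemma}

\begin{proof}
Form $F$ with the $r$ and $\lambda$ of \eqref{eq:best}. For $P<p\le2P$
we have $S_f(N/p,p\alpha)=F(a_1p,N/p)$, and $(a_1p,r)=1$ because
$p>r$. Put $\Delta=U/D^2$, so that $1\le\Delta\le U$. If
$0<y\le x\le y+\Delta$, then
\[
 |F(b,x)-F(b,y)|\le\Delta+1+2\pi|\lambda|\sum_{n\le y}
 \Big(\frac ny-\frac nx\Big)\ll(1+|\lambda|)\Delta\le\frac UD.
\]
Take $y=N/p$ and average over $x$. With Chebyshev's bound, this gives
\[
 |T(P)|\le\frac1\Delta\sum_{P<p\le2P}\log p
 \int_{N/p}^{N/p+\Delta}|F(a_1p,x)|\,dx+O\Big(\frac ND\Big).
\]
Only values $x\le2U$ occur here. The primes for which a given $x$
occurs satisfy $x-\Delta\le N/p\le x$, so they lie in an interval of
length $4P^2\Delta/N=4P/D^2\ge4rP^{1/4}$. By
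Proposition~\ref{prop:inputs}(i), the sum of $\log p$ over those with
$a_1p$ in a given reduced class modulo $r$ is $\ll P/(D^2\varphi(r))$.
Consequently
\[
 |T(P)|\ll\frac PU\cdot\frac1{\varphi(r)}\sum_{b\bmod r}^*
 \int_0^{2U}|F(b,x)|\,dx+\frac ND
 \ll\frac PU\Big(U\cdot\frac{U^3}D\Big)^{1/2}+\frac ND
 \ll\frac N{\sqrt D},
\]
by the Cauchy-Schwarz inequality and Proposition~\ref{prop:mean},
applied with $2U$ in place of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aux}]
Lemma~\ref{lem:A} allows us to take $f\in\Bone$, and we apply
Lemma~\ref{lem:log}. There are $O(L)$ dyadic $P<N$. By
Lemma~\ref{lem:sharp}, those with $D^4\le P\le N/D^4$, if any,
contribute $O(NL/\sqrt D)$. The others satisfy $P<D^4$ or $N/D^4<P<N$,
so there are $O(\log(2D))$ of them. By Lemma~\ref{lem:crude} they
contribute
\[
 \ll N\frac{\log(2D)}{D^{1/4}}
 +N\sum_{\substack{P<N\\P\text{ dyadic}}}
 \big(P^{-1/4}+(P/N)^{1/4}\big)\ll N.
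\]
Thus $L\,S_f(N,\alpha)\ll NL/\sqrt D+N$, as required.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:global} and
Corollary~\ref{cor:refined}}

In view of Theorem~\ref{thm:aux}, each statement needs only a lower
bound for $D$.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Either $r>q/2$, or else $N\|r\alpha\|\ge N/(2q)$ by \eqref{eq:spacing}.
Hence $D\ge\frac12\min\{q,N/q\}$, and \eqref{eq:three-term} follows.
The two particular cases hold because $\min\{q,N/q\}\ge R$ in the
first, and $\sqrt{Nq}\le N/L$ in the second.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:refined}]
Use \eqref{eq:best} with $\alpha=a/q+\beta$. If $a_1/r=a/q$, then
$D=E$. If not, then $1\le qr(|\beta|+|\lambda|/N)\le DE/N$. In both
cases $D\ge\min\{E,N/E\}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For $f\in\Bone$, multiplicativity has entered in only two places: in
Lemma~\ref{lem:log}, and in the relation $f(dm)=f(d)f(m)$ of
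Section~\ref{sec:mean}. The character sums of $f$ are never estimated,
so there are no exceptional characters to isolate. The factor
$r/\varphi(r)$ does not arise because both sides of
\eqref{eq:comparison} are averages over the reduced residues.

The argument gives the order of magnitude only, and we have not tried
to recover the leading constants of \cite{G2}. The pointwise bound on
$f$, used in Section~\ref{sec:mean}, cannot be relaxed to the general
hypotheses of \cite{MV}, as the counterexample in
\cite[Theorem~1.4]{R2} shows.

\begin{thebibliography}{99}

\bibitem{Bachman}
G.~Bachman, \emph{On exponential sums with multiplicative coefficients,
II}, Acta Arith. \textbf{106} (2003), 41--57.

\bibitem{dBG}
R.~de la Bret\`eche and A.~Granville, \emph{Exponential sums with
multiplicative coefficients and applications}, Trans. Amer. Math. Soc.
\textbf{375} (2022), 6875--6901.

\bibitem{D}
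H.~Daboussi, \emph{Fonctions multiplicatives presque p\'eriodiques B
(d'apr\`es un travail commun avec H.~Delange)}, Ast\'erisque
\textbf{24--25} (1975), 321--324.

\bibitem{G1}
H.~Gou, \emph{Logarithmic exponential sums with multiplicative
coefficients}, preprint (2026), arXiv:2610.22081.

\bibitem{G2}
H.~Gou, \emph{On exponential sums with multiplicative coefficients},
preprint (2026), arXiv:2610.22345.

\bibitem{GHS}
A.~Granville, A.~J.~Harper and K.~Soundararajan, \emph{A new proof of
Hal\'asz's theorem, and its consequences}, Compos. Math. \textbf{155}
(2019), 126--163.

\bibitem{GL}
A.~Granville and Y.~Lamzouri, \emph{Large values of exponential sums
with multiplicative coefficients}, preprint (2026), arXiv:2604.02306.

\bibitem{MV3}
H.~L.~Montgomery and R.~C.~Vaughan, \emph{The large sieve}, Mathematika
\textbf{20} (1973), 119--134.

\bibitem{MV}
H.~L.~Montgomery and R.~C.~Vaughan, \emph{Exponential sums with
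multiplicative coefficients}, Invent. Math. \textbf{43} (1977), 69--82.

\bibitem{MV2}
H.~L.~Montgomery and R.~C.~Vaughan, \emph{Multiplicative Number Theory
I: Classical Theory}, Cambridge University Press, 2007.

\bibitem{R1}
N.~Robles, \emph{Effective estimates for exponential sums with
multiplicative coefficients}, preprint (2026), arXiv:2609.11070.

\bibitem{R2}
N.~Robles, \emph{A folklore conjecture on multiplicative exponential
sums}, preprint (2026), arXiv:2610.19464.

\bibitem{T}
E.~C.~Titchmarsh, \emph{The Theory of the Riemann Zeta-Function},
2nd ed., revised by D.~R.~Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
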